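\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Cy}{\mathcal C}
\newcommand{\D}{\mathbf D}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\setminus}

\title{\scshape A planar map has as many Dirichlet harmonic functions as transient angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimension of the space of Dirichlet harmonic functions of every locally finite planar graph, with no bound on the degrees. After an elementary reduction, it equals the number of transient values of a single circle-valued function on the vertices. This replaces the roundabout-transience condition of Carmesin \& Georgakopoulos by one that is necessary and sufficient. We also extend their theorem beyond planar maps, and deduce that every locally finite graph with the Liouville property is amenable or has an infinite clique minor.
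\end{abstract}

\section{Introduction}

Benjamini \& Schramm \cite{BS1,BS2} proved that a transient planar graph of bounded degree carries a non-constant harmonic function of finite energy. We write $\HD(G)$ for the space of harmonic functions of finite energy on $G$, constants included, and call its elements \emph{Dirichlet harmonic functions}. Without the bound on the degrees the theorem fails. A counterexample is the \emph{thick ray}, obtained from a ray by replacing its $n$th edge with $2^n$ paths of length two.

Carmesin \& Georgakopoulos \cite[Theorem~1.1]{CG} recovered the conclusion for all locally finite planar maps that are \emph{roundabout-transient}. This means that the graph $G^\circ$, in which each vertex of $G$ is expanded into a cycle following the cyclic order of its edges, is transient. Their condition is not necessary. Our main result gives one that is both necessary and sufficient, and computes $\dim\HD(G)$.

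Call $G$ \emph{uniquely absorbing} if, for every finite vertex set $X$, exactly one component $G_X$ of $G-X$ is transient. Let $G$ be such a planar map with finite faces, and fix a vertex $o$ and a face $f_0$. The \emph{winding number} of a directed cycle $C$ is $0$ if $f_0$ and $G_{V(C)}$ lie on the same side of $C$. Otherwise it is $1$ or $-1$, according as $f_0$ lies on the left or on the right. A \emph{winding form} is an antisymmetric function on the directed edges whose sum along each directed cycle is the winding number of that cycle. If there is a winding form of finite energy, then there is a unique one $\alpha$ of least energy. Summing $\alpha$ along any path from $o$ to $v$ then defines the \emph{angle function}
\[
\theta\colon V(G)\to\R/\Z .
\]
A point $x\in\R/\Z$ is a \emph{transient angle} if, for every open arc $I\ni x$, the subgraph induced by $\theta^{-1}(I)$ has a transient component.

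\begin{thm}\label{main}
Let $G$ be a locally finite, uniquely absorbing planar map with finite faces. If $G$ has no angle function, then $\dim\HD(G)=1$. If it has an angle function $\theta$, then the following hold.
\begin{enumerate}[(i)]
\item $\dim\HD(G)\in\{1,2,\dots,\infty\}$ equals the number of transient angles. In particular, $G$ has a non-constant Dirichlet harmonic function if and only if it has at least two transient angles.
\item Along random walk, $\theta$ almost surely converges to a limit $\theta_\infty$. The support of the law of $\theta_\infty$ is the set of transient angles.
\item Every $h\in\HD(G)$ has the form $h(v)=\Ex_v\,g(\theta_\infty)$ for a Borel function $g$ on $\R/\Z$. Every Lipschitz function $g$ yields an element of $\HD(G)$ in this way.
\end{enumerate}
\end{thm}

The assumptions of unique absorption and finite faces cost no generality. Infinite faces can be filled in without changing the dimension, and the dimension is additive over the transient components left by a finite vertex set. Thus Theorem~\ref{main} determines $\dim\HD(G)$ for \emph{every} locally finite planar graph; see Proposition~\ref{reduction}.

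\begin{eg}
Glue $k$ thick rays at their first vertices, and fill in the infinite faces as in Proposition~\ref{reduction}. The result is a 1-ended map with $\dim\HD=k$. So every finite dimension occurs. By Theorem~\ref{wheel} below, none of these maps is roundabout-transient.
\end{eg}

If $G$ is 1-ended, then a winding form is the same thing as a unit flow from $f_0$ to infinity in the dual $G^*$. In this case $\theta$ exists exactly when $G^*$ is transient, and it is the horizontal coordinate in the square tiling \cite{BS2} of $G^*$. This gives a particularly simple criterion when $G$ is \emph{uniformly transient}, that is, when the effective resistances from its vertices to infinity are bounded.

\begin{cor}\label{uniform}
Let $G$ be a locally finite, 1-ended, uniformly transient planar map with finite faces. Then $\dim\HD(G)=\infty$ if $G^*$ is transient, and $\dim\HD(G)=1$ otherwise.
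\end{cor}

Earlier characterisations of the graphs with non-constant Dirichlet harmonic functions ask for the existence of two transient subgraphs with finite conductance between them \cite{C}, or of a primal and a dual flow that cross \cite[Theorem~6.1]{CG}. Theorem~\ref{main} refers only to the transience of subgraphs specified by one function, and it counts the harmonic functions. Part (iii) is an unbounded-degree counterpart of a representation theorem of Hutchcroft \cite{H}, who used circle packing to describe $\HD(G)$ for bounded-degree triangulations. Unlike his theorem, it does not say exactly which boundary functions occur. The square tiling of $G$ itself represents the bounded harmonic functions if the degrees are bounded, or if the vertex intervals shrink along random walk \cite{G,HP}; see \cite{P} for a $p$-harmonic version of this tiling. We use the tiling of the dual because its horizontal coordinate has finite energy on $G$ whatever the degrees.

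\medskip
We also strengthen the theorem of \cite{CG} in a second direction. The roundabout graph $G^\circ$ is defined for any \emph{map}, by which we mean a graph with a cyclic order of the edges at each vertex. The \emph{wheel graph} $G^\bullet$ arises from $G^\circ$ by adding, for each roundabout, a vertex adjacent to all of its vertices. If $G$ is a planar map, then $G^\bullet$ is planar. Let $K_\infty$ be the countably infinite clique.

\begin{thm}\label{wheel}
Let $G$ be a locally finite roundabout-transient map such that $G^\bullet$ has no $K_\infty$ minor. Then the bounded Dirichlet harmonic functions on $G$ form an infinite-dimensional space.
\end{thm}

It is not enough to exclude the minor from $G$: there is a graph with no $K_5$ minor and $\dim\HD=1$ that is roundabout-transient for every choice of cyclic orders (Example~\ref{egK5}). For non-amenable graphs, however, it is enough. As in \cite{CG}, a graph is \emph{non-amenable} if for some $c>0$ every finite vertex set $S$ has at least $c|S|$ neighbours outside $S$. It has the \emph{Liouville property} if all its bounded harmonic functions are constant.

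\begin{thm}\label{nonam}
On every locally finite non-amenable graph with no $K_\infty$ minor, the bounded Dirichlet harmonic functions form an infinite-dimensional space. In particular, every locally finite graph with the Liouville property is amenable or has a $K_\infty$ minor.
\end{thm}

For planar graphs, the existence of one non-constant such function is the title result of \cite{CG}. Passing from planar graphs to excluded minors was proposed, for bounded degrees, by Benjamini, Curien \& Georgakopoulos \cite{BCG}. Theorem~\ref{nonam} allows arbitrary degrees. Some minor has to be excluded, as there are non-amenable graphs with the Liouville property \cite{BK}, and excluding $K_\infty$ is the weakest assumption of this kind. Non-amenability cannot be weakened to anchored expansion, even in the plane (Example~\ref{eganchor}).

\medskip
Here is the idea of the proof of Theorem~\ref{main}. Suppose that two random rays end at the same angle, while some function $\varphi$ of finite energy has different limits along them. Together they form a double ray, which divides the faces into two sides. The probability that a face lies on the left is a function of finite energy on $G^*$ with values in $[0,1]$. Since the angles agree, its harmonic part takes an integer value at $f_0$, and so it is constant by the maximum principle. This makes the expected double ray a limit of combinations of cycles, along which $\varphi$ cannot increase. The use of duality to play flows against potentials is inspired by \cite{CG}.

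Sections~\ref{secPre} and~\ref{secD} collect definitions and standard tools. Section~\ref{secAngle} carries out the above argument, and Section~\ref{secMain} proves Theorem~\ref{main} and Corollary~\ref{uniform}. Theorems~\ref{wheel} and~\ref{nonam} are proved in Sections~\ref{secRound} and~\ref{secNonam}.

\section{Preliminaries}\label{secPre}

\subsection{Graphs}
The graphs whose harmonic functions we study are connected, simple and locally finite; dual graphs may have loops and parallel edges. Finite graphs count as recurrent. A \emph{ray} is a 1-way infinite path, and a \emph{double ray} is a 2-way infinite path. A graph $G$ is \emph{1-ended} if $G-X$ has exactly one infinite component for every finite $X$. We write $\partial S$ for the set of vertices outside $S$ with a neighbour in $S$. Branch sets of minors may be infinite.

\subsection{Planar maps}
A map is \emph{planar} if each of its finite subgraphs can be drawn in the plane with the induced cyclic orders. Every plane graph is thus a planar map. The \emph{faces} of a map are its facial walks. Each is either a finite closed walk or a 2-way infinite walk. Every directed edge has a face on its left and a face on its right, and joining these defines the connected graph $G^*$.

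\subsection{Electrical currents}
We fix a reference direction for each edge, and regard antisymmetric functions on directed edges as functions on $E=E(G)$. The \emph{energy} of such a function is its squared norm in $\ell^2(E)$. A directed cycle, ray or double ray is identified with the function that is $\pm1$ on its edges, according to their directions, and $0$ elsewhere.

For $\varphi\colon V(G)\to\R$ let $\nabla\varphi(xy)=\varphi(y)-\varphi(x)$ and $\En(\varphi)=\|\nabla\varphi\|^2$. Let $\D=\D(G)$ be the Hilbert space of functions with $\En(\varphi)<\infty$, with squared norm $\varphi(o)^2+\En(\varphi)$. Let $\D_0$ be the closure in $\D$ of the finitely supported functions, and let $\Cy$ be the closed span of the directed cycles in $\ell^2(E)$. A function that sums to zero along all cycles is a gradient, so
\begin{equation}\label{perp}
\Cy^\perp=\nabla\D .
\end{equation}

\subsection{Random walks}
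Let $(\xi_n)$ be simple random walk, with law $\Pb_v$ when started at $v$. We use the following facts; see \cite[Chapters~2, 3 and~9]{LP} and \cite{S}. The convergence statement in (B) is in \cite{ALP}.
\begin{enumerate}[(A)]
\item $G$ is recurrent if and only if $\D_0=\D$. It is transient if and only if it has a unit flow of finite energy from $o$ to infinity.
\item If $G$ is transient, then $\D=\D_0\oplus\HD$, the spaces $\nabla\D_0$ and $\nabla\HD$ are orthogonal, and the bounded elements of $\HD$ are dense in $\HD$. For $\varphi\in\D$ the limit $\varphi_\infty=\lim\varphi(\xi_n)$ exists almost surely, and the $\HD$-component of $\varphi$ is $v\mapsto\Ex_v\varphi_\infty$.
\item If $G$ is transient, then there is a unique unit flow $i$ from $o$ of least energy, and $i\in\nabla\D_0$. There is a random ray $\gamma$ from $o$, the \emph{current ray}, with $\Pb(e\in\gamma)\le|i(e)|$ for all $e$. (It leaves each vertex along an edge chosen in proportion to the outgoing current.)
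\end{enumerate}
A statement about limits along the walk that holds $\Pb_o$-almost surely also holds $\Pb_v$-almost surely for every $v$, by the Markov property.

\section{Dirichlet harmonic functions}\label{secD}

It is convenient to work with
\[
b(G):=\dim\D/\D_0\in\{0,1,\dots,\infty\}.
\]
By (A) and (B), this is $0$ if $G$ is recurrent and $\dim\HD(G)$ if $G$ is transient. If $b(G)=\infty$, then the bounded elements of $\HD(G)$ form an infinite-dimensional space.

\begin{lem}\label{additive}
Let $X\subseteq V(G)$ be finite. A function lies in $\D(G)$, or in $\D_0(G)$, if and only if its restriction to each component $C$ of $G-X$ lies in $\D(C)$, or in $\D_0(C)$, respectively. Hence $b(G)=\sum_Cb(C)$.
\end{lem}
\begin{proof}
Only finitely many edges meet $X$, and evaluation at a vertex is continuous. So restriction is a topological isomorphism $\D(G)\to\R^X\oplus\bigoplus_C\D(C)$. It preserves finiteness of supports in both directions.
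\end{proof}

A random ray $\gamma$ from a fixed vertex has \emph{finite energy} if $\sum_e\Pb(e\in\gamma)^2<\infty$. We will repeatedly use that this property survives conditioning on an event of positive probability.

\begin{lem}\label{rays}
Let $\gamma$ be a random ray of finite energy.
\begin{enumerate}[(a)]
\item Every $\varphi\in\D$ almost surely has a limit $\varphi(\gamma)$ along $\gamma$. If $\varphi\in\D_0$, then $\varphi(\gamma)=0$ almost surely.
\item Almost surely, for every finite $X$, a tail of $\gamma$ lies in a transient component of $G-X$. In particular, $G$ is transient.
\item If $\gamma$ is the current ray and $\varphi^1,\dots,\varphi^k\in\D$, then $(\varphi^1(\gamma),\dots,\varphi^k(\gamma))$ has the law of $(\varphi^1_\infty,\dots,\varphi^k_\infty)$ under $\Pb_o$.
\end{enumerate}
\end{lem}
\begin{proof}
By Cauchy--Schwarz, $\Ex\sum_{e\in\gamma}|\nabla\varphi(e)|=O(\En(\varphi)^{1/2})$. So the limit exists, and $\varphi\mapsto\varphi(\gamma)$ is a bounded map from $\D$ to $L^1$. It vanishes on finitely supported functions, which proves (a). The indicator of a recurrent component of $G-X$ lies in $\D_0$ by Lemma~\ref{additive}, so (b) follows from (a).

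For (c), note that $\Ex\gamma$ is a unit flow with $|\Ex\gamma|\le|i|$, so $\Ex\gamma=i$. Thus $\Ex\varphi(\gamma)=\varphi(o)+\ip{\nabla\varphi}{i}$, which equals $\varphi(o)$ for $\varphi\in\HD$. With (a) and (B) this gives $\Ex\varphi(\gamma)=\Ex_o\varphi_\infty$ for all $\varphi\in\D$. Apply this to $\Phi(\varphi^1,\dots,\varphi^k)$ for all bounded Lipschitz $\Phi\colon\R^k\to\R$.
\end{proof}

\section{The angle function}\label{secAngle}

Throughout this section, $G$ is a uniquely absorbing planar map with finite faces.

\subsection{Functions on the faces}
For a function $u$ on the faces, let $\delta u(e)$ be its value on the left of $e$ minus its value on the right. Then $\delta u$ is a divergence free flow in $G$, and its energy is the energy $\En(u)$ of $u$ on $G^*$. Since $G^*$ is connected, $\delta u$ determines $u$ up to a constant. By the Jordan curve theorem, every directed cycle equals $\delta u$ for the indicator $u$ of the faces on its left.

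Let $U$ be the set of functions of finite energy on the faces that vanish, for some finite $X$, on all faces incident with a vertex of $G_X$. Every connected transient subgraph avoiding $X$ lies in $G_X$. In particular $G_Y\subseteq G_X$ for $Y\supseteq X$, so $U$ is a vector space. As the faces are finite, $U$ contains all finitely supported functions.

If $\delta u=C$ is a cycle, then $u$ is constant on the faces incident with $G_{V(C)}$, because no edge incident with that component lies in $C$. Hence there is a unique $u_C\in U$ with $\delta u_C=C$. The winding number of $C$ is $u_C(f_0)$.

\begin{lem}\label{U}
For every $u\in U$ we have $\delta u\in\Cy$, and $\ip{\beta}{\delta u}=u(f_0)$ for every winding form $\beta$ of finite energy.
\end{lem}
\begin{proof}
Choose $X$ as in the definition of $U$, and enlarge it so that it is non-empty and connected. Then $R=G-V(G_X)$ is connected, and it is recurrent by Lemma~\ref{additive}. The flow $\delta u$ is supported on $R$ and divergence free, so it is orthogonal to $\nabla\D_0(R)=\nabla\D(R)$. By \eqref{perp} applied to $R$, we have $\delta u=\lim\delta u_n$, where each $u_n$ is a linear combination of functions $u_C$ with $C\subseteq R$. Thus $\delta u\in\Cy$.

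For these cycles $G_X\subseteq G_{V(C)}$, so $u$ and all $u_n$ vanish on a common face. Hence $u_n\to u$ pointwise, and $\ip{\beta}{\delta u}=\lim\ip{\beta}{\delta u_n}=\lim u_n(f_0)=u(f_0)$.
\end{proof}

If the functional $\delta u\mapsto u(f_0)$ is bounded on $\delta U$, then the Riesz representation theorem provides a winding form of finite energy. Whenever such forms exist they make up a coset of $\Cy^\perp$. So the form $\alpha$ of least energy is indeed unique, and
\begin{equation}\label{alphaC}
\alpha\in\Cy .
\end{equation}
Since winding numbers are integers, $\theta$ is well defined. For every Lipschitz function $g$ on $\R/\Z$ we have $|\nabla(g\circ\theta)|\le\mathrm{Lip}(g)|\alpha|$, so $g\circ\theta\in\D$. Taking $g(x)=\cos2\pi x$ and $g(x)=\sin2\pi x$, we see that $\theta$ almost surely has a limit $\theta_\infty$ along random walk, and a limit $\theta(\gamma)$ along any random ray $\gamma$ of finite energy.

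If $G$ is 1-ended, then $U$ consists of the finitely supported functions. The winding forms are then the solutions of $\ip{\beta}{\delta 1_f}=1_{\{f=f_0\}}$ for all faces $f$. These are the unit flows from $f_0$ in $G^*$, as claimed in the introduction.

\subsection{The basic lemma}

\begin{lem}\label{basic}
Let $u$ be a function of finite energy on the faces with values in $[0,1]$. Suppose that $G$ has no angle function, or that it has one and $u(f_0)-\ip{\alpha}{\delta u}\in\Z$. Then $\delta u\in\Cy$.
\end{lem}
\begin{proof}
Suppose first that there is no angle function. Then there are $w_n\in U$ with $w_n(f_0)=1$ and $\En(w_n)\to0$, and so $w_n\to1$ pointwise. The functions $u_n=\min(u,|w_n|)$ lie in $U$, satisfy $\En(u_n)\le\En(u)+\En(w_n)$, and converge to $u$ pointwise. Hence $\delta u_n\to\delta u$ weakly. As $\Cy$ is weakly closed, Lemma~\ref{U} gives $\delta u\in\Cy$.

Now suppose that there is an angle function. Let $j$ be the orthogonal projection of $\delta u$ onto $\Cy$. Choose $w_n\in U$ with $\delta w_n\to j$, and put $s_n=u-w_n$.

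We may assume that $0\le s_n\le1$. Indeed, let $s_n'$ be the truncation of $s_n$ to $[0,1]$. Then $w_n'=u-s_n'$ has finite energy and vanishes wherever $w_n$ does, so $w_n'\in U$ and $\delta w_n'\in\Cy$. Truncation does not increase energy, so $\|\delta u-\delta w_n'\|\le\|\delta u-\delta w_n\|$. By Pythagoras, $\|j-\delta w_n'\|\le\|j-\delta w_n\|\to0$, and we can replace $w_n$ by $w_n'$.

By Lemma~\ref{U} and \eqref{alphaC},
\[
s_n(f_0)=u(f_0)-\ip{\alpha}{\delta w_n}\ \longrightarrow\ u(f_0)-\ip{\alpha}{j}=u(f_0)-\ip{\alpha}{\delta u}\in\Z .
\]
Also $\delta s_n\to\delta u-j$. So $s_n$ converges pointwise to a function $s$ with values in $[0,1]$, with $s(f_0)\in\{0,1\}$, and with $\delta s=\delta u-j\in\Cy^\perp$. In particular $\ip{\delta s}{\delta 1_f}=0$ for every face $f$, which says that $s$ is harmonic on $G^*$. It attains its maximum or its minimum at $f_0$, so it is constant. Therefore $\delta u=j\in\Cy$.
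\end{proof}

\subsection{Rays with the same angle}

It is important that the two rays in the next lemma may be dependent.

\begin{lem}\label{two}
Let $\gamma,\gamma'$ be random rays of finite energy from $o$, defined on the same probability space. Suppose that $G$ has no angle function, or that it has one and $\theta(\gamma)=\theta(\gamma')$ almost surely. Then for every $\varphi\in\D$ we have $\varphi(\gamma)=\varphi(\gamma')$ almost surely.
\end{lem}
\begin{proof}
Suppose not. After conditioning, and exchanging the rays if necessary, we may assume that $\varphi(\gamma)<\varphi(\gamma')$ almost surely. The rays then have only finitely many common vertices. Let $x$ be the last vertex of $\gamma$ that lies on $\gamma'$. Let $\rho$ be the directed double ray that comes in from infinity along $\gamma$ until $x$ and leaves along $\gamma'$. Then
\begin{equation}\label{positive}
\ip{\nabla\varphi}{\rho}=\varphi(\gamma')-\varphi(\gamma)>0 .
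\end{equation}
If there is an angle function, then $\ip{\alpha}{\rho}$ is congruent to $\theta(\gamma')-\theta(\gamma)$ modulo $1$, so it is an integer. Since $\sum_e\Pb(e\in\rho)^2<\infty$, these sums converge absolutely and can be exchanged with expectations.

We claim that, almost surely, $\rho$ is a pointwise limit of directed cycles. Given a finite vertex set $Y$, choose a non-empty finite subpath $P$ of $\rho$ containing all vertices of $\rho$ in $Y$, and let $X=Y\cup V(P)$. The two rays forming $\rho-P$ avoid $X$, so they lie in $G_X$ by Lemma~\ref{rays}(b). A shortest path between them in $G_X$ closes a subpath of $\rho$ into a directed cycle. This cycle agrees with $\rho$ on all edges incident with $Y$, which proves the claim.

Passing to a subsequence along which the indicators of the left sides of these cycles converge, we obtain a $\{0,1\}$-valued function $u_\rho$ on the faces with $\delta u_\rho=\rho$. As $\rho\ne0$, it is uniquely, and measurably, determined by $\rho$. If there is an angle function, we condition once more so that the integer $u_\rho(f_0)-\ip{\alpha}{\rho}$ is almost surely constant.

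Now $u=\Ex u_\rho$ satisfies $\delta u=\Ex\rho\in\ell^2(E)$, and it fulfils the hypotheses of Lemma~\ref{basic}. So $\Ex\rho\in\Cy$, and \eqref{perp} gives $\Ex\ip{\nabla\varphi}{\rho}=0$. This contradicts \eqref{positive}.
\end{proof}

\section{Proof of the main result}\label{secMain}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma$ be the current ray and let $h\in\HD(G)$. If there is no angle function, apply Lemma~\ref{two} to $\gamma$ and an independent copy. It shows that $h(\gamma)$ is almost surely constant. By Lemma~\ref{rays}(c) so is $h_\infty$, and $h$ is constant by (B).

Suppose from now on that $\theta$ exists, and let $\nu$ be the law of $\theta(\gamma)$. By Lemma~\ref{rays}(c) it is also the law of $\theta_\infty$ under $\Pb_o$. Sample an angle from $\nu$. Then sample $\gamma$ and $\gamma'$ independently from the conditional law of the current ray given that it ends at this angle. Each of them is distributed as the current ray, and $\theta(\gamma)=\theta(\gamma')$. By Lemma~\ref{two}, $h(\gamma)=h(\gamma')$ almost surely. So the conditional law of $h(\gamma)$ given $\theta(\gamma)$ is a point mass; that is, $h(\gamma)=g(\theta(\gamma))$ almost surely for a Borel function $g$. By Lemma~\ref{rays}(c) we have $h_\infty=g(\theta_\infty)$ almost surely, and (B) gives $h(v)=\Ex_vg(\theta_\infty)$.

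Conversely, if $g$ is Lipschitz, then $h_g(v):=\Ex_vg(\theta_\infty)$ is the $\HD$-component of $g\circ\theta$. This proves (iii). Moreover $(h_g)_\infty=g(\theta_\infty)$, by Lemma~\ref{rays}(a) and (c). Thus $h\mapsto g$ is a linear injection of $\HD(G)$ into $L^1(\nu)$ whose image contains the Lipschitz functions. It follows that $\dim\HD(G)$ is the number of points in the support of $\nu$, whether that number is finite or infinite. To prove (i) and (ii), it remains to identify the support.

Let $x$ lie in the support, and let $I\ni x$ be an open arc. With positive probability, a tail of $\gamma$ lies in $\theta^{-1}(I)$. So there is a vertex $y$ such that, with positive probability, $\gamma$ has such a tail starting at $y$. Conditioned on this event, the tail is a random ray of finite energy in a component of the subgraph induced by $\theta^{-1}(I)$. That component is transient by Lemma~\ref{rays}(b). Hence $x$ is a transient angle.

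If $x$ is not in the support, choose a Lipschitz function $g$ that vanishes on the support and equals $1$ on an open arc $I\ni x$. Then $h_g=0$, so
\begin{equation}\label{bump}
g\circ\theta\in\D_0 .
\end{equation}
By Lemma~\ref{rays}(a), no random ray of finite energy stays in $\theta^{-1}(I)$. By (C), this set induces no transient component, and $x$ is not a transient angle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
If $G^*$ is recurrent, then there is no angle function and Theorem~\ref{main} applies. Suppose that $G^*$ is transient. We show that every angle is transient.

If some angle is not, take $g$ and $I$ as in \eqref{bump}, and let $\varepsilon$ be the length of $I$. Uniform transience means that $\sup\varphi^2=O(\En(\varphi))$ for finitely supported $\varphi$. So every element of $\D_0$ tends to $0$ at infinity, and $\theta^{-1}(I)$ is finite. Let $X$ be a finite set containing $\theta^{-1}(I)$, a vertex of $f_0$, and the endvertices of all edges with $|\alpha(e)|\ge\varepsilon$. Let $u$ be the indicator of the faces incident with $X$. Then $\delta u$ is a finitely supported divergence free flow in $G-X$, and $\ip{\alpha}{\delta u}=1$. So some cycle of $G-X$ has non-zero winding number. Along this cycle $\theta$ goes around the circle in steps shorter than $\varepsilon$ without visiting $I$, which is impossible.
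\end{proof}

Finally, we reduce arbitrary planar graphs to those of Theorem~\ref{main}. The idea of filling infinite faces with long paths comes from \cite[Section~7]{CG}.

\begin{prop}\label{reduction}
Every locally finite planar map $G$ is contained in a locally finite planar map $T$ with finite faces and $b(T)=b(G)$. If the number of transient components of $T-X$ is unbounded as $X$ ranges over finite sets, then $b(G)=\infty$. Otherwise, let $X$ maximise this number. Then the transient components $C$ of $T-X$ satisfy the hypotheses of Theorem~\ref{main}, and $b(G)=\sum_C\dim\HD(C)$.
\end{prop}
\begin{proof}
For every infinite face $\dots x_{-1}x_0x_1\dots$ and every $n\ge1$, join the corners at $x_{-n}$ and $x_n$ by a new path inside that face (a cycle, if $x_{-n}=x_n$). The paths in each face are nested, and each corner receives at most one new edge. So the resulting map $T$ is planar and locally finite, and its faces are finite. We enumerate the new paths by $j=1,2,\dots$, and give the $j$th one length $2^j(d_j+2)$, where $d_j$ is the distance of its ends in $G$.

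Extend $\varphi\in\D(G)$ to a function $J\varphi$ on $T$ by linear interpolation. The $j$th path contributes at most $2^{-j}\En(\varphi)$ to the energy, so $J$ is bounded. It maps $\D_0(G)$ into $\D_0(T)$, and restriction $r$ maps $\D_0(T)$ into $\D_0(G)$. For $\psi\in\D(T)$, the function $\psi-Jr\psi$ vanishes on $V(G)$. It is thus the orthogonal sum of its restrictions to the new paths, and lies in $\D_0(T)$. Hence $J$ and $r$ induce mutually inverse maps between the two quotients $\D/\D_0$, and $b(T)=b(G)$.

The formulas for $b(G)$ now follow from Lemma~\ref{additive}. That lemma and the maximality of $X$ show that each transient component $C$ is uniquely absorbing. All but finitely many directed edges of $C$ lie on facial walks of $T$ that avoid $X$. These are facial walks of $C$ too, so all faces of $C$ are finite.
\end{proof}

\section{Roundabout-transience}\label{secRound}

We now drop planarity. Let $G$ be a map. The vertices of $G^\circ$ are the pairs $(v,e)$ with $e$ incident with $v$. We join $(v,e)$ to $(w,e)$ when $e=vw$, and $(v,e)$ to $(v,e')$ when $e\ne e'$ are consecutive at $v$. The pairs with first entry $v$ form the \emph{roundabout} of $v$. The wheel graph $G^\bullet$ has, in addition, the vertices $v$ of $G$ and the \emph{spokes} joining $v$ to each $(v,e)$.

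The pseudometric in the next proof is used in the manner of Benjamini \& Schramm \cite{BS1,BS3}. Building a clique minor from pairwise linked rays is a familiar device; see for example \cite{Bow}.

\begin{lem}\label{clique}
Let $H$ be a graph with $b(H)<\infty$. If $H$ has a transient subgraph whose vertices have bounded degrees in $H$, then $H$ has a $K_\infty$ minor.
\end{lem}
\begin{proof}
Let $\gamma$ be a random ray of finite energy in that subgraph. By Lemma~\ref{rays}(a), the random variables $\varphi(\gamma)$, $\varphi\in\D(H)$, form a finite-dimensional space. This space is closed under composition with Lipschitz functions, so each of its elements takes only finitely many values, up to null sets. After conditioning on the values of a basis, we may assume that every $\varphi(\gamma)$ is almost surely constant.

Let $p(v)=\Pb(v\in\gamma)\le\sum_{e\ni v}\Pb(e\in\gamma)$. The bound on the degrees gives $\sum_v\deg(v)p(v)^2<\infty$. Let $\gamma_1,\gamma_2,\dots$ be independent copies of $\gamma$. Since $\sum p(v)^2<\infty$, any two of them almost surely have finite intersection. We claim that almost surely
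\begin{equation}\label{link}
\parbox{0.84\textwidth}{for all $i<j\le k$ and every finite vertex set $X$, there is a $\gamma_i$--$\gamma_j$ path avoiding $X$ and every $\gamma_l$ with $l\le k$ and $l\ne i,j$.}
\end{equation}
It suffices to fix $k$ and $X$ and to take $i=1$, $j=2$. Let $S=X\cup V(\gamma_3)\cup\dots\cup V(\gamma_k)$ and $q(v)=\Pb(v\in S)\le1_X(v)+kp(v)$. Give each edge $vw$ the length $q(v)+q(w)$, and let $d$ be the resulting pseudometric. The lengths are square-summable. So $\gamma_1$ almost surely has finite length, and $d(x,\cdot)\in\D(H)$ for every vertex $x$. Almost surely, each $d(x,\cdot)$ has the same limit along $\gamma_1$ and $\gamma_2$. This limit tends to $0$ as $x$ moves out along $\gamma_1$.

Thus for every $\varepsilon>0$ there is a $\gamma_1$--$\gamma_2$ path $P$, with at least one edge, of length less than $\varepsilon$. Choose $P$ as a function of $\gamma_1$ and $\gamma_2$, so that it is independent of $S$. Given $P$, the probability that $S$ meets it is at most $\sum_{v\in P}q(v)<\varepsilon$. This proves \eqref{link}.

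Fix an outcome with finite intersections that satisfies \eqref{link}. Recursively, choose a tail $R_n$ of $\gamma_n$ that avoids $\gamma_1,\dots,\gamma_{n-1}$ and all finite paths chosen so far. Then for $i=1,\dots,n-1$ in turn choose a minimal $\gamma_i$--$\gamma_n$ path as in \eqref{link}, with $k=n$, where $X$ consists of the earlier finite paths and the segments $\gamma_l-R_l$ for $l\le n$. These paths are disjoint, the one for $i,n$ joins $R_i$ to $R_n$, and their inner vertices avoid all the $R_l$. Contracting the rays $R_l$ yields a subdivision of $K_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wheel}]
The vertices of the transient subgraph $G^\circ$ have degree at most $4$ in $G^\bullet$. So $b(G^\bullet)=\infty$ by Lemma~\ref{clique}, and it suffices to show $b(G)\ge b(G^\bullet)$.

The edges of $G$ correspond to edge-disjoint paths of length three in $G^\bullet$, so restriction to $V(G)$ maps $\D(G^\bullet)$ into $\D(G)$. We need to check that $\varphi\in\D(G^\bullet)$ lies in $\D_0(G^\bullet)$ if its restriction lies in $\D_0(G)$. Let $\pi$ send $v$ and each $(v,e)$ to $v$. Composition with $\pi$ preserves energy and finiteness of supports, so $\varphi\circ\pi\in\D_0(G^\bullet)$. The function $\chi=\varphi-\varphi\circ\pi$ vanishes on $V(G)$. Its other values are the increments of $\varphi$ along the spokes, so they are square-summable. As $\chi$ is supported on vertices of degree at most $4$, its restrictions to finite sets approximate it in energy. Thus $\chi$, and hence $\varphi$, lies in $\D_0(G^\bullet)$.
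\end{proof}

\begin{eg}\label{egK5}
We construct a graph $G$ with no $K_5$ minor and $\dim\HD(G)=1$ such that $G^\circ$ is transient for every choice of cyclic orders. Start with the rooted binary tree, with each level $L_n$ ordered from left to right. For any two consecutive vertices $v,w\in L_n$, add a new finite binary tree $T_{vw}$ of depth $n$, and join all of its vertices to both $v$ and $w$. Adding the edges $vw$ would give a graph built by 2-sums from a planar graph and from graphs that become trees after deleting two vertices. So $G$ has no $K_5$ minor.

Let $h\in\HD(G)$, and let $\En_n$ be its energy on the edges added at level $n$. Consecutive vertices of $L_n$ are joined by at least $2^n$ paths of length two. By Cauchy--Schwarz, the oscillation of $h$ on $L_n$ is at most $(2\En_n)^{1/2}$, which tends to $0$. Any two vertices lie in finite components of $G-L_n$ for all large $n$, so $h$ is constant by the maximum principle.

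Now fix any cyclic orders. For $v\in L_n$, let $A_v\subseteq G^\circ$ be induced by the roundabouts of $v$ and of the vertices of the at most two new trees attached to $v$. Vertices of new trees have degree at most $5$. So if $e,e'$ lead from $v$ to the same new tree, then $(v,e)$ and $(v,e')$ have distance $O(n)$ in $A_v$. The roundabout of $v$ is therefore covered by five sets of diameter $O(n)$ in $A_v$. Being connected, it has diameter $O(n)$ in $A_v$. Route the uniform unit flow of the binary tree through each $A_v$ along shortest paths. Every edge lies in at most two of the graphs $A_v$, so the resulting flow has energy $O(\sum_n n2^{-n})$, and $G^\circ$ is transient.
\end{eg}

\section{Non-amenable graphs}\label{secNonam}

To prove Theorem~\ref{nonam}, we will pass to a minor of $G$ that has cyclic orders as required by Theorem~\ref{wheel}. Every non-amenable graph is transient \cite{T}. If $G$ is non-amenable with constant $c$ and $X$ is finite, then every infinite component of $G-X$ is non-amenable, since its non-empty finite sets satisfy $|\partial S|\ge\max(1,c|S|-|X|)$.

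The first lemma is \cite[Lemma~8.1]{CG}, with planarity replaced by the sparsity used in its proof.

\begin{lem}\label{sparse}
Let $G$ be a non-amenable map in which any $n$ vertices span at most $dn$ edges, for a constant $d$. Then $G^\circ$ is non-amenable, and hence transient.
\end{lem}
\begin{proof}
Let $Y\subseteq V(G^\circ)$ be finite. Let $S$ be the set of vertices whose roundabouts lie in $Y$, and let $P$ be the set of other vertices whose roundabouts meet $Y$. The roundabout of each vertex in $P\cup\partial S$ meets $\partial Y$, so $|P|\le|\partial Y|$ and $c|S|\le|\partial Y|$. If $(v,e)\in Y$ and $e=vw$, then $w\in S\cup P$ or $(w,e)\in\partial Y$. Therefore $|Y|\le2d(|S|+|P|)+|\partial Y|\le(2d/c+2d+1)|\partial Y|$.
\end{proof}

\begin{dfn}
A \emph{$k$-disc graph} is a graph $H_0\cup H_1$, not necessarily connected or locally finite, with the following structure. The graph $H_0$ is drawn in a closed disc, meeting the boundary circle exactly in $Z=V(H_0)\cap V(H_1)$. We order $Z$ linearly along the circle. There are \emph{bags} $B_z\subseteq V(H_1)$, $z\in Z$, with $z\in B_z$ and $|B_z|\le k$. Every vertex and every edge of $H_1$ is contained in a bag, and for each $v\in V(H_1)$ the set $I_v=\{z: v\in B_z\}$ is an interval of $Z$.
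\end{dfn}

The \emph{adhesion sets} of a tree-decomposition $(V_t)$ are the sets $V_t\cap V_{t'}$ for adjacent nodes $t,t'$. The decomposition has \emph{finite adhesion} if these are finite and their sizes have finite limit inferior along every ray of the tree. The \emph{torso} at $t$ is the graph induced by $V_t$, with the adhesion sets at $t$ made complete. We use the following direction of a theorem of Diestel \& Thomas, which refines work of Robertson, Seymour \& Thomas.

\begin{thm}[\cite{DT}]\label{DT}
Every graph with no $K_\infty$ minor has a tree-decomposition of finite adhesion with the following property. For each torso there is a finite $k$ such that deleting at most $k$ vertices turns the torso into a $k$-disc graph.
\end{thm}

Bounds like the next one are well known \cite{JW}; we include the short proof.

\begin{lem}\label{noclique}
A finite $k$-disc graph has no $K_{3k+5}$ minor.
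\end{lem}
\begin{proof}
Suppose it has one. As $H_0$ is planar, at most four branch sets avoid $H_1$; discard them. In the other branch sets, repeatedly contract an edge from a vertex of $H_1$ to a vertex outside $H_1$. Such an edge lies in $H_0$ and has an end in $Z$. Finally, delete all remaining vertices outside $H_1$. We obtain a $k$-disc graph with $V(H_0)=Z$ that has a $K_{3k+1}$ minor.

The union of $H_0$ and the path through $Z$ in its order is outerplanar, so it has a tree-decomposition with parts of size at most $3$. Replace each $z$ by $B_z$ in every part. As each $I_v$ spans a subpath, this gives a tree-decomposition of $H_0\cup H_1$ with parts of size at most $3k$. This excludes a $K_{3k+1}$ minor.
\end{proof}

\begin{lem}\label{orders}
Every locally finite subgraph $G$ of a $k$-disc graph has cyclic orders for which $G^\bullet$ has no $K_\infty$ minor.
\end{lem}
\begin{proof}
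We first show that a finite $k$-disc graph $H=H_0\cup H_1$ has cyclic orders for which $H^\bullet$ is a $k(k+5)$-disc graph. We may assume that $H_0$ and $H_1$ are edge-disjoint. For each edge $e$ of $H_1$ choose $\tau(e)\in Z$ such that $B_{\tau(e)}$ contains $e$. At a vertex outside $H_1$, use the cyclic order of the drawing. At a vertex $v$ of $H_1$, list its $H_1$-edges in non-decreasing order of $\tau$. If $v\in Z$, continue with its $H_0$-edges, in the linear order in which they leave $v$ inside the disc. Close the list cyclically.

In the drawing of $H_0$, replace each vertex outside $Z$ by a small wheel. Replace each $z\in Z$ by a small fan, consisting of $z$, the path through the vertices $(z,e)$ with $e\in E(H_0)$, and their spokes. If this path is non-empty, its ends $a_z,b_z$ can be placed on the boundary circle next to $z$. Let $H_0'$ be the graph drawn, and let $Z'$ consist of all $z,a_z,b_z$. Let $H_1'$ consist of $Z'$ and all vertices and edges of $H^\bullet$ not in $H_0'$.

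Give each of $z,a_z,b_z$ the same bag $B_z'$, which contains, for every $v\in B_z$:
\begin{itemize}
\item the vertex $v$, and $a_v,b_v$ if they are defined;
\item the vertices $(v,e)$ for the first and the last $H_1$-edge $e$ at $v$;
\item the vertices $(v,e)$ for all $H_1$-edges $e$ at $v$ with $\tau(e)=z$, and for the last one with $\tau(e)<z$.
\end{itemize}
These are at most $k+5$ vertices for each $v$. Those of the first two kinds occur in $B_z'$ exactly for $z\in I_v$. Any other $(v,e)$ in $H_1'$ occurs exactly for $\tau(e)\le z\le\tau(e')$, where $e'$ is the successor of $e$ at $v$. So the interval condition holds. For an $H_1$-edge $e=vw$, the bag $B'_{\tau(e)}$ contains the edge $(v,e)(w,e)$ and the two spokes at its ends. If the $H_1$-edge $e'$ follows the $H_1$-edge $e$ in the list at $v$, then $B'_{\tau(e')}$ contains $(v,e)(v,e')$. Every other edge of $H_1'$ joins two vertices of the first two kinds for the same $v$. Thus $H^\bullet$ is a $k(k+5)$-disc graph. By Lemma~\ref{noclique}, it has no $K_t$ minor for $t=3k(k+5)+5$.

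Now exhaust $G$ by finite subgraphs $F_1\subseteq F_2\subseteq\cdots$. Each $F_n$ is a finite $k$-disc graph up to isolated vertices. To see this, keep finitely many $z\in Z$, including those in $F_n$ and enough for their bags to cover $F_n\cap H_1$, and restrict their bags to the vertices kept. So $F_n$ has cyclic orders for which $F_n^\bullet$ has no $K_t$ minor. By local finiteness, along a subsequence the cyclic order at each vertex is eventually constant. With the limiting orders, every finite subgraph of $G^\bullet$ lies in some $F_n^\bullet$. Hence $G^\bullet$ has no $K_t$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonam}]
Let $G$ be non-amenable with no $K_\infty$ minor. We must show that $b(G)=\infty$. For finite $X$, all infinite components of $G-X$ are non-amenable, hence transient. If their number is unbounded, we are done by Lemma~\ref{additive}. Otherwise choose $X$ to maximise it, so that each infinite component is 1-ended. By Lemma~\ref{additive} again, we may replace $G$ by one of them. So let $G$ be 1-ended and non-amenable with constant $c$.

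We first find a torso that leaves only finite components. Take a tree-decomposition as in Theorem~\ref{DT}. Each edge of the tree divides $G$ into two sides that meet in a finite adhesion set. Exactly one side is infinite; direct the edge towards it. Suppose there is a directed ray in the tree, with adhesion sets $S_i$. The finite sides $A_1\subseteq A_2\subseteq\cdots$ of its edges exhaust $V(G)$. But $\partial(A_i\sm S_i)\subseteq S_i$, so $|A_i|\le(1+1/c)|S_i|$, contradicting finite adhesion. Hence some node has all its edges directed towards it. Let $W$ be its part. Every component $C$ of $G-W$ is finite, and $\partial C$ is a non-empty clique of the torso.

Next we contract these components. Let $k$ be as in Theorem~\ref{DT} for this torso, and let $d=2k+3$. Any $n$ vertices of the torso span at most $dn$ edges: at most $kn$ at the deleted vertices, $3n$ in $H_0$, and $kn$ in $H_1$. So every finite subgraph of the torso has a vertex of degree at most $2d$. It follows that cliques have at most $2d+1$ vertices, and that any $n$ vertices contain at most $4^dn$ non-empty cliques. For a clique $Q$, the union of the components $C$ with $\partial C=Q$ is finite by local finiteness. By non-amenability, it has at most $m:=\lceil(2d+1)/c\rceil$ vertices. Therefore every finite family $\mathcal A$ of components of $G-W$ satisfies
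\[
|\mathcal A|\le 4^dm\,\Bigl|\bigcup_{C\in\mathcal A}\partial C\Bigr| .
\]
By Hall's theorem for families of finite sets, we can choose $w(C)\in\partial C$ for all $C$ so that no vertex is chosen more than $4^dm$ times. Contract each $C$ into $w(C)$, and discard loops and parallel edges. This gives a locally finite graph $G_1$ on $W$, which is a subgraph of the torso. The contraction map $\pi\colon V(G)\to W$ has fibres of size at most $M=1+4^dm^2$. Since $M|\partial_{G_1}S|\ge|\partial_G\pi^{-1}(S)|\ge c|S|$ for finite $S\subseteq W$, the graph $G_1$ is non-amenable.

We claim that $b(G)\ge b(G_1)$. Each edge of $G_1$ is the image of at most $M^2$ edges, so $\varphi\mapsto\varphi\circ\pi$ maps $\D(G_1)$ into $\D(G)$. Each edge of $G_1$ that is not in $G$ joins some $w(C)$ to another vertex of $\partial C$, and can be replaced by a path through $C$ of length at most $m+1$. No edge lies on more than $2d$ of these paths. So restriction to $W$ is a bounded map $\D(G)\to\D(G_1)$, and it takes $\D_0(G)$ into $\D_0(G_1)$. Thus $\varphi\circ\pi\in\D_0(G)$ implies $\varphi\in\D_0(G_1)$, which proves the claim.

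Finally, delete from $G_1$ the at most $k$ vertices given by Theorem~\ref{DT}, and let $G_2$ be an infinite component of the rest. It is a non-amenable subgraph of a $k$-disc graph. Give it the cyclic orders of Lemma~\ref{orders}. By Lemma~\ref{sparse} it is roundabout-transient, so $b(G_2)=\infty$ by Theorem~\ref{wheel}. Lemma~\ref{additive} now yields $b(G)\ge b(G_1)\ge b(G_2)=\infty$.
\end{proof}

A rooted graph has \emph{anchored vertex expansion} if $|\partial S|\ge c|S|$, for some $c>0$, holds for all finite connected sets $S$ containing the root. It is observed in \cite[Section~8]{CG} that this property need not pass to $G^\circ$. The next example shows that it does not force non-constant Dirichlet harmonic functions either.

\begin{eg}\label{eganchor}
Take the rooted plane tree in which every vertex of the $n$th level $L_n$ has $2|L_n|$ children. Join any two consecutive vertices of $L_n$ by $2|L_n|$ paths of length two. The resulting graph is planar, and the argument of Example~\ref{egK5} shows that its Dirichlet harmonic functions are constant.

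Let $S$ be a finite connected set containing the root, let $S'$ be its set of tree vertices, and let $N\ge2|S'|$ be the total number of their children. Every vertex of $S\sm S'$ is adjacent to $S'$, so $|S|\le|S'|+2N\le5N/2$. On the other hand, $|\partial S|\ge N-|S'|\ge N/2$. Hence $|\partial S|\ge|S|/5$.
\end{eg}

\end{document}
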